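\documentclass[aps,pre,preprint,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}

\newcommand{\Q}{{\mathcal Q}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\A}{{\mathsf A}}
\newcommand{\pb}{\bar p}
\newcommand{\pc}{p_{\rm c}}
\newcommand{\yc}{y_{\rm c}}
\newcommand{\Phic}{\Phi_{\rm c}}
\newcommand{\trel}{\tau_{\rm rel}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Proof of logarithmic relaxation at glass singularities of
  arbitrary order \\ in facilitated spin mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Facilitated spin mixtures on the Bethe lattice have cusp and
  swallowtail singularities like those of mode-coupling theory. Their
  dynamics at these points has so far been obtained from simulations
  or from unproved closure assumptions. Here it is derived rigorously
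  from the microscopic rules. At any $\A_\ell$ singularity with
  $\ell\ge3$, the persistence approaches its plateau as
  $(\ln t)^{-2/(\ell-2)}$ in the generic case and as
  $(\ln t)^{-4/(\ell-2)}$ in the degenerate case, with upper and lower
  bounds that match up to constant factors. The associated time scale
  has an essential singularity, whose exponent is determined. The same
  method proves that the inverse spectral gap of the cooperative
  Fredrickson-Andersen model diverges only polynomially at its
  discontinuous transition.
\end{abstract}

\maketitle

\section{Introduction}

When two mechanisms of structural arrest compete, a line of glass
transitions can end at a higher-order singularity. The signature of
such a point is dynamical. In Mode-Coupling Theory (MCT) the power
laws of the ordinary transition give way to inverse powers of $\ln t$,
and time scales grow in a Vogel-Fulcher-like
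manner~\cite{Gotze,GoSj,GoSp}. Since MCT is an approximation, it is
natural to ask whether a system with local stochastic rules really
obeys these laws.

Fredrickson-Andersen models on the Bethe lattice~\cite{FrAn,SeBiTo}
are good candidates. Mixtures of spins with different facilitation
reproduce the phase diagrams of schematic MCT~\cite{SeDeCaAr,Se2012}.
In particular, Sellitto~\cite{Se2013} located generic and degenerate
cusp and swallowtail bifurcations in two ternary mixtures (see also
Ref.~\cite{CeGl}). That analysis concerns infinite times, and it left
the logarithmic relaxation to be explained. Finite times have been
studied by simulation~\cite{ArSe,IkMiBi} and, analytically, by
Perrupato and Rizzo~\cite{PeRi}. These authors obtained the asymptotic
equation of MCT, including the decay at a cusp, and corrections were
recently computed with Messina~\cite{PeMeRi}. Their derivation assumes
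that certain classes of blocking histories are negligible, as
simulations indicate. On the rigorous side, Martinelli and
Toninelli~\cite{MaTo} identified the ergodicity threshold of
one-component models and proved that the spectral gap is positive in
the liquid. Cancrini {\em et al.}~\cite{CMRT} proved power-law bounds
at the continuous transition, and singled out the discontinuous
transition as an open problem.

In this paper I prove the logarithmic laws without any closure
assumption. The result holds for every connectivity, for any number of
species, and for generic and degenerate singularities of every order.
It follows from one estimate: the logarithm of the time needed to
relax to a given level is governed by the integral of $\Q^{-1/2}$,
where $\Q$ is the polynomial that determines the phase diagram. The
main work is the upper bound on that time, which requires an efficient
way of performing very large rearrangements. This bound also shows
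that the inverse gap grows only polynomially when a discontinuous
transition is approached from the liquid.

\section{Facilitated spin mixtures}
\label{sec.model}

Consider the infinite tree of connectivity $z\ge3$, and put $k=z-1$.
Each cell $x$ is occupied, $n_x=1$, or vacant, $v_x=1-n_x=1$. In
equilibrium the cells are independently occupied with probability
$p\in(0,1)$, where $p^{-1}=1+e^{-1/T}$. We write $\pb=1-p$. The
facilitations $f_x\in\{1,\dots,z\}$ are quenched and independent, with
law $\pi(f)$. At rate one, each cell is resampled from equilibrium,
provided that at least $f_x$ of its neighbours are vacant. Metropolis
rates differ only by the unit of time. Angular brackets denote the
average over the spins and all quenched variables.

The dynamics is reversible, with Dirichlet form
\begin{equation}
  \EE(g)=\sum_x\av{c_x\Var_x g},
\end{equation}
where $c_x$ is the indicator that the constraint at $x$ is satisfied
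and $\Var_x$ is the variance over $n_x$. Functions of finitely many
spins form a core. Our observable is the persistence $P(t)$, the
averaged equilibrium probability that a given cell does not flip
during $[0,t]$.

We shall use one standard consequence of reversibility. Let $g_t$ be
the probability, as a function of the initial configuration, that a
tagged spin has a prescribed value throughout $[0,t]$. Then
$g_t=e^{-tH}g_0$, where $H\ge0$ is the self-adjoint operator obtained
by restricting $\EE$ to functions that vanish when the spin has the
other value. By the spectral theorem,
\begin{equation}
  \av{g_t}\ \hbox{is smooth, nonincreasing and convex for $t>0$},
  \qquad \EE(g_t)\le 1/t .
\label{eq.spectral}
\end{equation}

\section{Formalism}

The phase diagram is encoded in the polynomials
\begin{equation}
  \Psi^f_m(y)=\Big\langle\sum_{j=0}^{f-1}\binom mj
  y^{m-j}(1-y)^j\Big\rangle,\qquad
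  F(y)=p\,\Psi^f_k(y),\qquad \Q(y)=y-F(y),
\end{equation}
where $y$ corresponds to $1-B$ in Ref.~\cite{Se2013}. Since
$\Q(0)\le0<\Q(1)$, there is a largest root $y_*$ in $[0,1)$. The order
parameter is the value at $y_*$ of the increasing function
\begin{equation}
  \Phi(y)=p\,\Psi^f_z(y)+\pb\,\Psi^f_z\big(p\,\Psi^{f-1}_k(y)\big).
\end{equation}
A point $(\pi_{\rm c},\pc)$ is an $\A_\ell$ singularity if its largest
root, denoted by $\yc$, has multiplicity $\ell\ge2$. It is {\em
generic} if $\yc>0$ and {\em degenerate}, $\A^*_\ell$, if $\yc=0$. Let
$\Phic$ be the order parameter at this point.

Below, $c$ and $C$ are positive constants that depend only on $z$ and
on the singular point, and may change from line to line. The symbol
$\asymp$ means that the ratio of the two sides lies between two such
constants. At the singularity, for small $u>0$,
\begin{equation}
  \Phi(\yc+u)-\Phic\asymp u^\nu,\qquad
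  \nu=1\ \hbox{(generic)},\quad \nu=2\ \hbox{(degenerate)} .
\label{eq.nu}
\end{equation}
Indeed $\Phi'>0$ on $(0,1)$. In the degenerate case $\Q(0)=\Q'(0)=0$
gives $\pi(z)=0$ and $pk\pi(k)=1$, so that $\Phi(y)=zy^2/2+O(y^3)$.

For $y>y_*$ define
\begin{equation}
  I(y)=\int_y^1\frac{dx}{\sqrt{\Q(x)}},\qquad
  J(y)=1+I(y)-\ln\min_{y\le x\le1}\Q(x).
\end{equation}
The central result is the following. {\em Every singularity has a
neighbourhood in the $(\pi,p)$ space, and constants $\delta$ and $C$,
such that throughout the neighbourhood, for all $y>y_*$ with
$|y-\yc|\le\delta$,}
\begin{align}
  P(t)&\ge\Phi(y) &&\hbox{\em if }\ \ln t\le I(y)/C-C,
\label{eq.lower}\\
  P(t)&\le\Phi(y)+t^{-1/2}\,e^{CJ(y)} &&\hbox{\em for all }\ t>0 .
\label{eq.upper}
\end{align}
Equation~(\ref{eq.lower}) is proved in Sec.~\ref{sec.lower} and
Eq.~(\ref{eq.upper}) in Secs.~\ref{sec.ranks}--\ref{sec.upper}. In the
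proofs, $\delta$ is taken small first and the neighbourhood is taken
small afterwards.

\section{Critical laws}

Let us first draw the consequences. At the singularity
$\Q(\yc+u)\asymp u^\ell$. For $\ell\ge3$, both $I$ and $J$ at $\yc+u$
are therefore of order $u^{-(\ell-2)/2}$. Take
$u=A(\ln t)^{-2/(\ell-2)}$. If $A$ is small, Eq.~(\ref{eq.lower})
applies for large $t$. If $A$ is large, the last term of
Eq.~(\ref{eq.upper}) is at most $t^{-1/4}$. With Eq.~(\ref{eq.nu}) we
obtain
\begin{equation}
  P(t)-\Phic\asymp\left\{
  \begin{array}{ll}
    (\ln t)^{-2/(\ell-2)}, &\qquad \A_\ell ;\\
    (\ln t)^{-4/(\ell-2)}, &\qquad \A^*_\ell ,
  \end{array}\right.
  \qquad t\to\infty .
\label{eq.log}
\end{equation}
For $\ell=2$ we have $I\asymp J\asymp\ln(1/u)$. Choosing $u$ to be a
power of $t$ gives $t^{-C}\le P(t)-\Phic\le t^{-c}$ for large $t$.

Now keep $\pi=\pi_{\rm c}$ and let $p=\pc-\epsilon$, with $\epsilon>0$
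small. Let $\tau$ be the time needed to reach the critical plateau,
defined as the first time at which $P(t)\le\Phic+\epsilon^2$. The
margin $\epsilon^2$ is needed only when $\Phic=0$. The shift of $p$
adds $\epsilon\Psi^f_k$ to $\Q$. In the generic case take
$y_\pm=\yc\pm A\epsilon^{1/\ell}$, and in the degenerate case take
$y_-=A\epsilon$ and $y_+=\epsilon/A$, with $A$ a small constant. On
$[y_-,1]$ we then have, respectively,
\[
  \Q(y)\asymp|y-\yc|^\ell+\epsilon,\qquad
  \Q(y)\asymp y^\ell+\epsilon y .
\]
Moreover $\Phi(y_+)>\Phic+\epsilon^2$ and
$\Phi(y_-)\le\Phic+\epsilon^2/2$. This holds in the generic case
because the shift changes $\Phi$ by $O(\epsilon)$, and in the
degenerate case because $\Phi(y)\asymp y^2$. The four quantities
$I(y_\pm)$, $J(y_\pm)$ have the same order, which is at least
$\ln(1/\epsilon)$. Using Eq.~(\ref{eq.lower}) at $y_+$ and
Eq.~(\ref{eq.upper}) at $y_-$, and evaluating the integral, we get for
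$\ell\ge3$
\begin{equation}
  \ln\tau\asymp\left\{
  \begin{array}{ll}
    \epsilon^{-(\ell-2)/(2\ell)}, &\qquad \A_\ell ;\\
    \epsilon^{-(\ell-2)/(2\ell-2)}, &\qquad \A^*_\ell .
  \end{array}\right.
\label{eq.VF}
\end{equation}
For $\ell=2$ the same argument gives $\ln\tau\asymp\ln(1/\epsilon)$.

\section{Lower bound}
\label{sec.lower}

A {\em branch} is a rooted tree in which every cell has $k$ daughters.
Let $\phi(t)$ be the probability that the root of a branch is occupied
throughout $[0,t]$, when it is attached to a cell that is held
occupied. This cavity dynamics is also reversible, so
Eq.~(\ref{eq.spectral}) applies to it. As long as a cell stays
occupied, the branches hanging from it evolve as independent copies of
the cavity process. We let these copies run for all times, and call a
daughter {\em persistent} if it is occupied throughout $[0,t]$ in its
copy.

An occupied cell cannot flip if fewer than $f$ of its $z$ neighbours
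fail to be persistent. Likewise, an occupied neighbour of a vacant
cell cannot flip if fewer than $f-1$ of its own $k$ daughters fail to
be persistent. These two observations give the two terms of $\Phi$, so
\begin{equation}
  P(t)\ge\Phi(\phi(t)).
\label{eq.Pphi}
\end{equation}

The root of a branch stays occupied if it starts so and fewer than $f$
daughters fail to be persistent. This event has probability
$F(\phi(t))$. For $2\le f\le k$ there is a second, disjoint event that
blocks an occupied root: exactly the first $k-f$ daughters are
persistent, daughter $k-1$ is occupied during $[0,t/2]$, and daughter
$k$ is occupied during $[t/2,t]$. This is a special case of the
one-switch histories of Ref.~\cite{PeRi}. Independence and
stationarity give
\[
  \phi(t)\ge F(\phi(t))+\gamma(\phi(t))\,[\phi(t/2)-\phi(t)]^2,\qquad
  \gamma(y)=p\sum_{f=2}^k\pi(f)\,y^{k-f}(1-y)^{f-2}.
\]
By convexity $t|\phi'(t)|\le2[\phi(t/2)-\phi(t)]$, and therefore
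\begin{equation}
  \gamma(\phi)\Big(\frac{d\phi}{d\ln t}\Big)^2\le4\,\Q(\phi).
\label{eq.diff}
\end{equation}

At a singularity some species with $2\le f\le k$ is present. Otherwise
$\Q$ would be concave, and a multiple root would force $\Q(1)\le0$. It
follows that $\yc<\pc$. Recall also that $\pi(k)>0$ if $\yc=0$. Hence,
near the singularity, $\gamma\ge c$ on $[\max(0,\yc-\delta),p]$. Since
$\phi(t)\ge pe^{-t}$, there is a fixed $t_0>0$ with
$\phi(t_0)\ge\yc+\delta$, and $I(\phi(t_0))\le C$.

Suppose that $\phi(t)<y$. Integrating Eq.~(\ref{eq.diff}) from $t_0$
to the time at which $\phi=y$ gives $I(y)\le C+C\ln(t/t_0)$. Together
with Eq.~(\ref{eq.Pphi}), this proves Eq.~(\ref{eq.lower}).

\section{Hierarchy of rearrangements}
\label{sec.ranks}

Bootstrap percolation needs about $\int dx/\Q$ steps to reach the
level $y$. We now sort the cells into only about $\int dx/\sqrt\Q$
{\em ranks}. In the next section we show that each rank multiplies the
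time by at most a constant. The rank is a randomised Horton-Strahler
number, similar in spirit to the recursions for minimal barriers of
Montanari and Semerjian~\cite{MoSe} and to Pemantle's min-plus
tree~\cite{AuCa}.

{\em Ranks.} Give each cell of a branch an independent quenched label
$U_x$, uniform in $[0,1]$, which has no effect on the dynamics. Fix
numbers $\theta_b\in[0,1]$. Let $\Omega_0$ be the set of vacant cells.
For $b\ge1$, let $\Omega_b$ be the smallest set that contains
$\Omega_0$ and every cell $x$ for which either
\begin{enumerate}
\item[(i)] at least $f_x$ daughters are in $\Omega_{b-1}$, or
\item[(ii)] $U_x<\theta_b$, exactly $f_x-1$ daughters are in
  $\Omega_{b-1}$, and some other daughter is in $\Omega_b$.
\end{enumerate}
By induction, the sets increase with $b$, and every occupied cell of
$\Omega_b$ has at least $f_x$ daughters in $\Omega_b$. The rank of $x$
is the first $b$ with $x\in\Omega_b$, or infinity if there is none.

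Let $y_b$ be the probability that the rank exceeds $b$, and
$\Delta_b=y_{b-1}-y_b$ the probability that it equals $b$. Thus
$y_0=p$ and $\Delta_0=\pb$. The two rules give
\begin{equation}
  \Delta_b=\Q(y_{b-1})+\theta_b\,K(y_{b-1},\Delta_b),
\label{eq.Delta}
\end{equation}
where
\[
  K(y,\Delta)=p\Big\langle\binom k{f-1}(1-y)^{f-1}
  \big[y^{k-f+1}-(y-\Delta)^{k-f+1}\big]\Big\rangle
  =F'(y)\Delta+O(\Delta^2).
\]
Since $K$ is concave in $\Delta$, Eq.~(\ref{eq.Delta}) has only one
solution in $[0,y_{b-1}]$ when $\Q(y_{b-1})>0$.

Order the daughters of a cell by rank, breaking ties by their index.
Call the $f$-th daughter the {\em lead} and the earlier ones the {\em
helpers}. For an occupied cell of rank $b$, the lead has rank $b-1$ in
case (i) and rank $b$ in case (ii). In both cases all helpers have
rank at most $b-1$.

Let $S_{b,i}$ be the indicator that, if daughter $i$ of the root were
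given rank $b$, it would be the lead and an occupied root would have
rank $b$. Define $R_{b,i}$ in the same way, but with daughter $i$
given rank $b-1$. These indicators depend only on $f$ and $U$ at the
root, and on which of the four classes $\{\le b-2\}$, $\{b-1\}$,
$\{b\}$, $\{>b\}$ contains the rank of each other daughter. Put
\[
  \rho_b=p\sum_i\av{S_{b,i}},\qquad \sigma_b=p\sum_i\av{R_{b,i}} .
\]
The root has rank $b$ through rule (i) with probability
$[p-F(y_{b-1})]-[p-y_{b-1}]$, and through rule (ii) with probability
$\rho_b\Delta_b$. Hence
\begin{equation}
  \sigma_b\Delta_{b-1}=\Q(y_{b-1})=(1-\rho_b)\Delta_b .
\label{eq.balance}
\end{equation}

{\em Choice of the $\theta_b$.} Let $s=|\Q|^{1/2}+|\Q'|$. At a point
$x\in(0,1]$ with $\Q(x)>0$, consider the step
\begin{equation}
  \Delta=\kappa\,\Q(x)/s(x).
\label{eq.step}
\end{equation}
It satisfies $|\Q'|\Delta\le\kappa\Q$ and $\Delta\le\kappa\sqrt\Q$. By
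Taylor's formula, on $[x-\Delta,x]$ the function $\Q$ changes by at
most $C\kappa\Q(x)$, and $\Q'$ by at most $C\kappa\sqrt{\Q(x)}$. Also
$K(x,\Delta)\ge\Delta-C\kappa\Q(x)$. We fix $\kappa$, depending only
on $z$, so small that on this interval $\Q$ and $s$ stay within a
factor 2 of their values at $x$, and so that
$K(x,\Delta)\ge\Delta-\Q(x)$. In particular $x-\Delta>0$, because
$\Q(0)\le0$. If $s(x)<\kappa$ then $\Delta>\Q(x)$. The step
(\ref{eq.step}) is then realised in Eq.~(\ref{eq.Delta}) by
$\theta=(\Delta-\Q)/K\in(0,1]$.

Fix $\eta\in(0,1)$ with $\sqrt{\pc}\,(1+\eta)<1$. Because $\yc$ is a
multiple root, we can choose $\delta$ and the neighbourhood so that
\begin{equation}
  \sqrt p\,(1+\eta)\le1-c,\qquad
  s(x)\le\kappa\eta^2/128\quad\hbox{for }|x-\yc|\le\delta .
\label{eq.small}
\end{equation}
For $b\le b_0$ take $\theta_b=0$, so that $y_b=F(y_{b-1})$. Here $b_0$
is fixed so that $\yc<y_{b_0}<\yc+\delta$ at the singularity. By
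continuity this remains true nearby, with $\Q(y_b)\ge c$ for
$b\le b_0$. For $b>b_0$ use the step (\ref{eq.step}) with $x=y_{b-1}$.
Stop at the first $N\ge b_0$ for which $y_N\le y$.

Each step with $b_0<b<N$ contributes at least $\kappa/4$ to
$\int_y^1 (s/\Q)\,dx$. On $[y,1]$ we have $0<\Q\le1$, and $\Q$ has at
most $k$ intervals of monotonicity, so
$\int_y^1(|\Q'|/\Q)\,dx\le-k\ln\min\Q$. Thus
\begin{equation}
  N\le CJ(y).
\label{eq.N}
\end{equation}

We shall need the following properties. For $1\le b\le N$,
\begin{equation}
  \sigma_b+\Delta_b\le C(1-\rho_b),\qquad \Delta_{b-1}\le C\Delta_b,
\label{eq.reg}
\end{equation}
and there are weights $\omega_0,\dots,\omega_N$ with
\begin{equation}
  \Delta_b\le\omega_b\le C\Delta_b,\qquad
  \sqrt{2\sigma_b}\;\omega_{b-1}\le\eta\,\omega_b .
\label{eq.omega}
\end{equation}
For $b\le b_0+1$, Eq.~(\ref{eq.reg}) holds because $\Delta_b$ and
$1-\rho_b$ are at least $\Q(y_{b-1})\ge c$. For $b\ge b_0+2$ we have
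$1/4\le\Delta_b/\Delta_{b-1}\le4$. With $s=s(y_{b-1})$,
Eqs.~(\ref{eq.balance}) and (\ref{eq.step}) then give
\[
  1-\rho_b=s/\kappa,\qquad \sigma_b\le4s/\kappa,\qquad
  \Delta_b\le\kappa s,
\]
which proves Eq.~(\ref{eq.reg}). For Eq.~(\ref{eq.omega}), set
$\omega_0=\Delta_0$ and
$\omega_b=\max(\Delta_b,\sqrt{2\sigma_b}\,\omega_{b-1}/\eta)$. For
$b\ge b_0+2$, Eq.~(\ref{eq.small}) gives
$\sqrt{2\sigma_b}\,\Delta_{b-1}\le\eta\Delta_b$, so the ratio
$\omega_b/\Delta_b$ no longer increases.

\section{Cost of the rearrangements}
\label{sec.cost}

{\em A dual norm.} On a branch, let $c'_x\le c_x$ be the indicator
that at least $f_x$ {\em daughters} of $x$ are vacant, and set
\begin{equation}
  \DD(g)=\sum_x\av{c'_x\Var_xg},\qquad
  \|X\|_*=\sup\{|\av{Xg}|:\DD(g)\le1\}.
\end{equation}
The test functions $g$ are bounded and depend on finitely many spins,
and arbitrarily on the quenched variables. The quantity $\|X-X'\|_*$
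measures the cost of turning the density $X$ into the density $X'$ by
allowed flips. It is subadditive and lower semicontinuous under $L^1$
convergence.

Write $n$ and $v$ for the variables at the root, and $X^{(i)}$ for the
function $X$ evaluated on the branch of daughter $i$. We use two
rules. First, if $W$ does not depend on $n$ and vanishes unless the
constraint of the root is satisfied, the Cauchy-Schwarz inequality
gives
\begin{equation}
  \|(n-p)W\|_*\le\|W\|_2 .
\label{eq.rule1}
\end{equation}
Second, if $W_{i\alpha}$ does not depend on branch $i$, then
\begin{equation}
  \Big\|\sum_{i,\alpha}W_{i\alpha}X_\alpha^{(i)}\Big\|_*^2\le
  \sum_i\Big\langle\Big(\sum_\alpha|W_{i\alpha}|\,
  \|X_\alpha\|_*\Big)^2\Big\rangle .
\label{eq.rule2}
\end{equation}
To see this, pair the $i$-th term with $g$, fix all variables outside
branch $i$, and use the definition of $\|X_\alpha\|_*$ inside it. Then
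apply the Cauchy-Schwarz inequality to the remaining average and to
the sum over $i$. The forms of the $k$ branches add up to at most
$\DD(g)$.

For a sequence of functions $X=(X_0,\dots,X_N)$, define $(\TT X)_0=0$
and
\[
  (\TT X)_b=\sum_{i=1}^k\big[S_{b,i}X_b^{(i)}+R_{b,i}X_{b-1}^{(i)}\big].
\]
This does not depend on $n$. If $a$ is a function of $n$ alone, and
$\Lambda_a=(\av{a^2}/p)^{1/2}$, Eq.~(\ref{eq.rule2}) yields
\begin{equation}
  \|a(\TT X)_b\|_*\le\Lambda_a\big(\sqrt{\rho_b}\,\|X_b\|_*
  +\sqrt{\sigma_b}\,\|X_{b-1}\|_*\big).
\label{eq.transfer}
\end{equation}
Let $\chi_b$ be the indicator that the root has rank $b$, and let
$e=(v,0,\dots,0)$. Then $\chi=e+n\TT\chi$. Put $h=\TT\chi$ and
$\tilde v=pv/\pb$, so that $\av{\tilde v}=p$ and
$n-\tilde v=(n-p)/\pb$. Emptying a root of rank $b\ge1$ turns
$\chi_b=nh_b$ into $\tilde\chi_b=\tilde vh_b$. We also set
$\tilde\chi_0=\chi_0$. The total cost up to rank $b$ is
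\[
  M_b=1+\sum_{j=1}^b\|(n-p)h_j\|_* .
\]
The aim of this section is to prove
\begin{equation}
  M_b\le C^b,\qquad b\le N .
\label{eq.M}
\end{equation}

The difficulty is that successive leads keep the same rank over a
distance of order $1/(1-\rho_b)$, which diverges, and this chain must
be crossed at a bounded cost. We do so by bringing its spins to
equilibrium one at a time, from the bottom upwards. The spin to be
flipped then typically has a vacancy a short distance below it.

{\em One flip.} Suppose that every $X_b$ vanishes when the root is
occupied. Then
\begin{equation}
  \|(n-p)(\TT X)_b\|_*\le CM_{b-1}\big(\|X_b\|_2+\|X_{b-1}\|_2\big).
\label{eq.flip}
\end{equation}
Indeed, split $(\TT X)_b$ according to $i$, to $f$, and to the rank
classes of the other daughters. This gives a bounded number of
products. In each product, every helper carries a factor
$\sum_j\chi_j$, summed over a class of ranks $j\le b-1$. Replace these
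factors one after another by $\sum_j\tilde\chi_j$, which is bounded by
$1/\pb$. By Eq.~(\ref{eq.rule2}), each replacement costs at most
$CM_{b-1}$ times the $L^2$ norm of the factor carried by the lead.
The resulting product vanishes unless the lead and all helpers are
vacant, so Eq.~(\ref{eq.rule1}) applies to it. This proves
Eq.~(\ref{eq.flip}).

When $\theta_b=0$, only $\chi_{b-1}$ enters $h_b$. Applying
Eq.~(\ref{eq.flip}) to $\tilde\chi_{b-1}$ and Eq.~(\ref{eq.transfer})
to $\chi_{b-1}-\tilde\chi_{b-1}$ gives, for later use,
\begin{equation}
  M_b\le\big[1+C\sqrt{\sigma_b}+C\sqrt{\Delta_{b-1}}\,\big]M_{b-1}
  \qquad(\theta_b=0).
\label{eq.plain}
\end{equation}
This bound does not use Eqs.~(\ref{eq.reg}) and (\ref{eq.omega}).

{\em The equilibrated chain.} Call $X$ {\em admissible} if $X_b\ge0$
and $\av{X_b}\le\Delta_b$ for all $b$, and set
$[X]=\max_b\|X_b\|_2/\omega_b$. Let $a$ be one of $n$, $\tilde v$ and
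the constant $p$. All three have mean $p$, and $\Lambda_a$ equals $1$,
$\sqrt{p/\pb}$ and $\sqrt p$, respectively. If $X$ is admissible then
so is $a\TT X$, by Eq.~(\ref{eq.balance}). Moreover,
\begin{equation}
  [a\TT X]\le\Lambda_a\big((1+\eta)[X]+C\big).
\label{eq.L2}
\end{equation}
To check this, expand $\av{(\TT X)_b^2}$ as a sum over pairs of
daughters. The diagonal terms add up to at most
$p^{-1}(\sqrt{\rho_b}\|X_b\|_2+\sqrt{\sigma_b}\|X_{b-1}\|_2)^2$. Each
off-diagonal term is at most $(\Delta_b+\Delta_{b-1})^2$, because
$S,R\le1$ and distinct branches are independent.
Equations~(\ref{eq.reg}) and (\ref{eq.omega}) now give
Eq.~(\ref{eq.L2}).

Define $w$ as the increasing limit of the iteration, started from
zero, of
\begin{equation}
  w=e+p\,\TT w .
\label{eq.w}
\end{equation}
This is $\chi$ with all occupied spins on the chain of leads averaged
out. The iterates are admissible. Since $\sqrt p\,(1+\eta)\le1-c$,
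Eq.~(\ref{eq.L2}) gives $[w]\le C$.

We claim that flipping the root above an equilibrated chain is cheap.
Precisely, $Z=(n-p)\TT w$ satisfies
\begin{equation}
  \|Z_b\|_*\le C\Delta_bM_{b-1}.
\label{eq.Z}
\end{equation}
Equation~(\ref{eq.w}) implies $w=vw+p\,n\TT w$. Iterating this
identity expands $Z$ according to the position of the first vacancy on
the chain:
\begin{equation}
  Z=\pb\sum_{d\ge0}p^d\,\big(W_{n,n,\dots,n}-W_{\tilde v,n,\dots,n}\big),
  \qquad W_{a_0,\dots,a_d}=a_0\TT a_1\TT\cdots a_d\TT(vw).
\label{eq.expansion}
\end{equation}
The series converges in $L^1$, because each $W$ is admissible.

We connect the two words of length $d+1$ in Eq.~(\ref{eq.expansion})
by moves of the East model. The letter $a_j\in\{n,\tilde v\}$ may be
changed if $j=d$ or $a_{j+1}=\tilde v$. If $d+1\le2^m$, then $3^m$
moves suffice, with at most $m+1$ letters $\tilde v$ present at any
time~\cite{SoEv,ChDiGr}. This follows by induction on $m$: empty the
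midpoint, use it to empty the end, and undo the first stage. We take
$m=\lceil\log_2(d+1)\rceil$.

A move at position $j$ changes $W$ by
\[
  \pm\pb^{-1}\,a_0\TT\cdots a_{j-1}\TT\big((n-p)\TT X\big),\qquad
  X=a_{j+1}\TT\cdots a_d\TT(vw),
\]
where $X=vw$ if $j=d$. The East rule guarantees that $X$ vanishes when
its root is occupied. At most $m+1$ of the factors $\Lambda_{a_i}$
differ from one, so any product of them is at most $C(d+1)^C$. By
Eq.~(\ref{eq.L2}),
\[
  [X]\le C(d+1)^C(1+\eta)^{d-j}.
\]
By Eq.~(\ref{eq.flip}), the $b$-th component of $(n-p)\TT X$ has dual
norm at most $C[X]\,\omega_bM_{b-1}$. By Eqs.~(\ref{eq.transfer}) and
(\ref{eq.omega}), and because $M_b$ is nondecreasing, each of the $j$
remaining operators $a_i\TT$ multiplies a bound of this form by at
most $\Lambda_{a_i}(1+\eta)$. Summing over the moves and over $d$, we
obtain
\[
  \|Z_b\|_*\le C\omega_bM_{b-1}\sum_{d\ge0}(d+1)^C\,p^d(1+\eta)^d .
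\]
The sum is bounded by Eq.~(\ref{eq.small}), which proves
Eq.~(\ref{eq.Z}).

{\em Crossing the chain.} The difference $Y=\chi-w$ satisfies $Y_0=0$
and
\begin{equation}
  Y=n\TT Y+Z,\qquad (n-p)h=(n-p)\TT Y+Z .
\label{eq.Y}
\end{equation}
Fix $b\ge1$, and suppose that $L=\|Y_{b-1}\|_*+M_{b-1}$ is finite. The
function $Y_b$ is the fixed point of the map
\[
  V\mapsto n\sum_i\big[S_{b,i}V^{(i)}+R_{b,i}Y_{b-1}^{(i)}\big]+Z_b,
\]
which contracts $L^1$ distances by the factor $\rho_b<1$. Suppose that
$\|V\|_*\le\Gamma L$, with $\Gamma\ge1$. For indicators we have
$(\Gamma S+R)^2\le\Gamma^2S+3\Gamma R$. By Eqs.~(\ref{eq.rule2}) and
(\ref{eq.Z}), the image of $V$ therefore has dual norm at most
\[
  L\Big[\sqrt{\rho_b\Gamma^2+3\sigma_b\Gamma}+C\Delta_b\Big]\le
  L\Big[\Gamma-\tfrac12(1-\rho_b)\Gamma+\tfrac32\sigma_b+C\Delta_b\Big].
\]
By Eq.~(\ref{eq.reg}), this is at most $\Gamma L$ if $\Gamma$ is a
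large enough constant, {\em independent of $b$}. Iterating from $V=0$
gives $\|Y_b\|_*\le\Gamma L$. The second identity in Eq.~(\ref{eq.Y}),
with Eqs.~(\ref{eq.transfer}) and (\ref{eq.Z}), then gives
$\|(n-p)h_b\|_*\le CL$. Hence
\[
  \|Y_b\|_*+M_b\le C\big(\|Y_{b-1}\|_*+M_{b-1}\big),
\]
and Eq.~(\ref{eq.M}) follows by induction.

\section{Upper bound}
\label{sec.upper}

Return to the full tree, seen as a central cell $o$ attached to $z$
branches. The form $\EE$ dominates the forms $\DD$ of the branches.
The rules (\ref{eq.rule1}) and (\ref{eq.rule2}) therefore also bound
the dual norm of $\EE$, and the first may now be used at any cell with
its true constraint $c_x$. Let $\alpha=\sum_{b\le N}\chi_b$ be the
indicator that the root of a branch lies in $\Omega_N$. The function
$\tilde\alpha=\sum_{b\le N}\tilde\chi_b$ is bounded, vanishes when the
root is occupied, and satisfies $\|\alpha-\tilde\alpha\|_*\le
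M_N/\pb$.

Let $g_t$ be the probability that $o$ is occupied throughout $[0,t]$.
Let $G$ be the indicator that $o$ is occupied and that at least $f_o$
of its neighbours have $\alpha=1$. Write $G$ as a sum of products of
$n_o$ with factors $\alpha$ and $1-\alpha$. Replace each factor
$\alpha$ by $\tilde\alpha$. The constraint at $o$ is then satisfied,
and we can replace $n_o$ by $\tilde v_o$. The total cost is at most
$CM_N$, and the resulting function is orthogonal to $g_t$. By
Eq.~(\ref{eq.spectral}), $\av{Gg_t}\le CM_Nt^{-1/2}$. Since
$0\le g_t\le n_o$,
\[
  \av{g_t}\le p\,\Psi^f_z(y_N)+CM_Nt^{-1/2}.
\]

Next let $o$ be vacant. Call a neighbour $x$ usable if it is vacant or
has at least $f_x-1$ daughters in $\Omega_N$. This fails with
probability $p\Psi^{f-1}_k(y_N)$. On the event that at least $f_o$
neighbours are usable, we proceed in the same way. For each occupied
usable neighbour we first replace $\alpha$ by $\tilde\alpha$ on its
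daughters. We then empty the neighbour, which is allowed because $o$
is vacant. Finally we replace $v_o$ by $\pb n_o/p$. The cost is again
at most $CM_N$. Adding the two cases gives
\begin{equation}
  P(t)\le\Phi(y_N)+CM_Nt^{-1/2}.
\label{eq.PM}
\end{equation}
Since $y_N\le y$, Eqs.~(\ref{eq.N}) and (\ref{eq.M}) complete the
proof of Eq.~(\ref{eq.upper}).

As a by-product, the dynamics selects the largest root for all
parameter values, as conjectured in Ref.~\cite{Se2013}. Take all
$\theta_b=0$, so that $y_b\to y_*$. Each $M_b$ is finite by
Eq.~(\ref{eq.plain}), and Eq.~(\ref{eq.PM}) gives
$P(\infty)\le\Phi(y_*)$. Conversely, a cell of infinite rank has fewer
than $f$ daughters of finite rank. The cluster of infinite-rank cells
containing the root is thus frozen in the cavity dynamics, and
$\phi(t)\ge y_*$. By Eq.~(\ref{eq.Pphi}), $P(\infty)=\Phi(y_*)$.

\section{Mixtures $(2,3,4)$ and $(2,\dots,z-1)$}

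Consider the mixture $(2,3,4)$ of Ref.~\cite{Se2013}, with $z=5$ and
fractions $1-q$, $q-r$ and $r$. Here
\[
  \Q(y)=(1-4pr)y-6p(q-2r)y^2-4p(1-3q+3r)y^3-p(6q-4r-3)y^4 .
\]
On the line $p=1/(4r)$, $q=2r$, this reduces to
$py^3[4(3r-1)+(3-8r)y]$. It has a degenerate cusp for $1/3<r\le1/2$
and a degenerate swallowtail at $r=1/3$. At the generic cusps that
terminate the glass-glass line, the cubic $\Q(y)/y$ has a positive
triple root, which is then the largest one.
Table~\ref{tab.laws} gives the dynamics at all these points. It also
covers a generic swallowtail, such as the one found numerically in the
mixture $(2,5,7)$~\cite{Se2013}. Notice that $\A_3$ and $\A_4^*$ share
the same critical decay but differ in the growth of $\tau$.

\begin{table}
\caption{Orders of magnitude given by Eqs.~(\ref{eq.log}) and
  (\ref{eq.VF}) at cusp and swallowtail singularities.}
\label{tab.laws}
\begin{ruledtabular}
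\begin{tabular}{lcccc}
 & $\A_3$ & $\A_3^*$ & $\A_4$ & $\A_4^*$\\
\hline
$P(t)-\Phic$ & $(\ln t)^{-2}$ & $(\ln t)^{-4}$ & $(\ln t)^{-1}$ &
$(\ln t)^{-2}$\\
$\ln\tau$ & $\epsilon^{-1/6}$ & $\epsilon^{-1/4}$ & $\epsilon^{-1/4}$ &
$\epsilon^{-1/3}$
\end{tabular}
\end{ruledtabular}
\end{table}

All higher orders occur as well. If $\mathcal V$ is binomial with
parameters $k$ and $1-y$, then
$\sum_{f=1}^k{\rm Prob}(\mathcal V<f)=\av{k-\mathcal V}=ky$. The
mixture $(2,\dots,z-1)$ with equal fractions, at $p=(k-1)/k$,
therefore has
\[
  \Q(y)=y^k/k .
\]
For $z\ge4$ this is an $\A^*_{z-1}$ singularity at $T=1/\ln(z-2)$,
where $P(t)\asymp(\ln t)^{-4/(z-3)}$.

For a generic $\A_\ell$ we prescribe the polynomial, much as
Shapira~\cite{Shapira} did for bootstrap percolation on Galton-Watson
trees. Take $k=\ell+1$ and $\Q(y)=Ay(y-1/2)^\ell$, with $A>0$ small,
and write
\[
  y-\Q(y)=\sum_{j=0}^k\beta_j\binom kj y^j(1-y)^{k-j}.
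\]
The coefficients $\beta_j=j/k+O(A)$ increase from $\beta_0=0$ to
$\beta_k=1-A2^{-\ell}$. This polynomial is thus realised by
$p=\beta_k$ and $\pi(f)=(\beta_{k+1-f}-\beta_{k-f})/p$ for
$1\le f\le k$.

\section{Pure systems}

Finally, take a single species with $2\le f\le z-2$, for which the
transition is discontinuous. Let $\trel$ be the inverse spectral gap,
that is, the best constant in $\Var g\le\trel\,\EE(g)$. We show that
for $p=\pc-\epsilon$, with $\epsilon>0$ small,
\begin{equation}
  \epsilon^{-c}\le\trel\le\epsilon^{-C}.
\label{eq.gap}
\end{equation}

Here $F'(y)\propto y^{k-f}(1-y)^{f-1}$ is strictly log-concave, so
$\Q'$ has at most two zeros in $(0,1)$, counted with multiplicity. At
$\pc$, one of them is $\yc$, and by Rolle's theorem the other lies in
$(0,\yc)$. Hence $\ell=2$, and $\Q>0$ on $(0,1]$ except at $\yc$.

A function that vanishes for one value of a given spin has
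$\Var g\ge\min(p,\pb)\av{g^2}$. It follows that
$P(t)\le e^{-ct/\trel}$. Since $P(\tau)\ge\Phic>0$ and
$\ln\tau\asymp\ln(1/\epsilon)$, the lower bound in Eq.~(\ref{eq.gap})
holds.

For the upper bound, let $\zeta=1-\epsilon$ and multiply the term of
each cell in $\DD$ by $\zeta^{d}$, where $d$ is its depth. In
Sec.~\ref{sec.cost}, the only change is a factor $1/\zeta$ on the
right of Eq.~(\ref{eq.rule2}). In the estimates of dual norms,
$\rho_b$ and $\sigma_b$ thus become $\rho_b/\zeta$ and
$\sigma_b/\zeta\le2\sigma_b$. Construct the ranks for $y=\yc-\delta$.
For $b\le N$, either $\rho_b=0$ or
$1-\rho_b=s/\kappa\ge c\sqrt\epsilon$, so that
$1-\rho_b/\zeta\ge(1-\rho_b)/2$. The proof of Eq.~(\ref{eq.M}) goes
through, and $J(y)\asymp\ln(1/\epsilon)$ gives
$M_N\le\epsilon^{-C}$.

Continue with $\theta_b=0$ for $b>N$. The $y_b$ are bounded by the
iterates of the critical $F$ started at $\yc-\delta$. These tend to
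zero faster than exponentially, because $F'(x)\le Cx$. For $b\ge N+2$
we have $\Delta_{b-1}\le y_{b-2}$ and
$\sigma_b=\Delta_b/\Delta_{b-1}\le Cy_{b-2}$. The product of the
factors in Eq.~(\ref{eq.plain}) is therefore bounded uniformly in
$\epsilon$. Since $\sum_bh_b=1$ almost surely, we obtain, in the
weighted norm,
\[
  \|n-p\|_*\le\epsilon^{-C}.
\]

Orient the full tree towards one of its ends, so that every cell is
the root of a branch. For a function $g$ of finitely many spins, let
$\bar g_x$ be its average over the cells strictly below $x$. We use
the inequality $\Var g\le\sum_x\av{\Var_x\bar g_x}$ of
Ref.~\cite{MaTo}. It follows by averaging over the spins one at a
time, descendants first, and using the convexity of the variance. Now
$p\pb\Var_x\bar g_x$ is the square of the average of $(n_x-p)g$ over
the branch of $x$. Hence
\[
  \Var g\le\frac{\|n-p\|_*^2}{p\pb}\sum_x\ \sum_{x'\in\,{\rm branch\ of}\ x}
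  \zeta^{\,{\rm dist}(x,x')}\av{c'_{x'}\Var_{x'}g}
  \le\frac{\|n-p\|_*^2}{p\pb\,\epsilon}\,\EE(g),
\]
because each cell has one ancestor at each distance. This proves
Eq.~(\ref{eq.gap}). The upper bound uses only the constraints $c'_x$,
so it also holds for the oriented model discussed in
Ref.~\cite{CMRT}.

\section{Conclusions}

I have shown that facilitated spin mixtures relax logarithmically at
every higher-order singularity, and I have determined the exponents of
both the decay and the diverging time scale. The generic decay
exponents are those of MCT~\cite{GoSj,GoSp}, and the proof gives them
a microscopic meaning. A cell can stay caged by exchanging one slow
neighbour for another. This requires two neighbours that are slow on
the same time scale, so its probability is quadratic in
$d\phi/d\ln t$. The lower bound balances this probability against
$\Q(\phi)$. The upper bound shows that all other blocking histories
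together cannot change the order of magnitude of the logarithmic
decay.

The method does not give the amplitudes in Eq.~(\ref{eq.log}), nor the
values of the exponents at $\ell=2$. For these, the predictions of
Refs.~\cite{PeRi,PeMeRi} remain unproved. The problem raised in
Ref.~\cite{CMRT} also has a finite-size version, on trees of finite
depth exactly at $\pc$, which is not treated here. Ranks that depend
on the depth may be useful for that question.

\end{document}
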